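# Decay of the density for annihilating fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles start from a Poisson process in $\mathbf R^d$, move as independent fractional Brownian motions with Hurst parameter $H$, and annihilate in pairs at a finite rate when they are close. We determine the decay of their density for every $d$ and $H$. It has order $t^{-Hd}$ if $Hd<1$. It is equivalent to $(4\pi)^{-d/2}(\log t)/t$ if $Hd=1$, and to $1/(\kappa t)$, with an identified constant $\kappa$, if $Hd>1$. This proves, for fractional Brownian particles, the kinetic laws predicted by de Gennes' theory of compact exploration. The proof uses neither the Markov property, nor duality, nor a correlation inequality.

## 1. Introduction

The long-time behaviour of the reaction $A+A\to\emptyset$ is classical when the particles perform random walks. In polymer melts and viscoelastic media the motion of a reactive group has long memory, and a standard model for it is fractional Brownian motion (fBm).

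We consider the following system. Let $(x_i)$ be a Poisson process of intensity $\lambda$ in $\mathbf R^d$ and let $X_i(t)=x_i+B^i_t$. The $B^i$ are independent copies of a $d$-dimensional fBm $B$ with Hurst parameter $H\in(0,1)$. Thus the coordinates of $B$ are independent centered Gaussian processes, started at $0$, whose increments have variance $|t-s|^{2H}$. As in Doi's model [6], two living particles annihilate at rate $\beta$ while their distance is at most $a$. The parameters $\lambda,a,\beta\in(0,\infty)$ are arbitrary. We denote by $\rho(t)$ the mean number of living particles per unit volume.

For random walks, the density asymptotics are due to Bramson and Griffeath [4] in the coalescing case and to Arratia [1] in the annihilating case. They rest on duality with the voter model. Van den Berg and Kesten [2, 3] introduced a more flexible method, in which a variance bound justifies an approximate rate equation. See [14] for the planar case and [9] for general graphs. All these works concern Markovian motions.

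For motions with memory, de Gennes [5] distinguished *compact* exploration ($Hd<1$) from *non-compact* exploration by a two-body calculation. The resulting prediction for the many-body system is that $\rho(t)$ has order $t^{-Hd}$, $(\log t)/t$ or $1/t$ according as $Hd<1$, $Hd=1$ or $Hd>1$; see [18, 16, 17]. For Rouse monomers ($H=1/4$) in three dimensions this is the law $t^{-3/4}$.

The many-body derivation of O'Shaughnessy and Vavylonis [16, 17] closes the equations in the positions of the reactive groups and postulates that reactions create only negative correlations. For fBm itself, reactions are studied by pseudo-Markovian approximation and simulation in [11], and coalescence on the line is simulated in [12]. We know of no published proof of any of the three laws for annihilating particles with $H\ne1/2$.

We prove all three, with exact constants when $Hd\ge1$. As $t\to\infty$,
$$
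\rho(t)\asymp t^{-Hd}\ \ (Hd<1),\qquad \rho(t)\sim\frac{\log t}{(4\pi)^{d/2}\,t}\ \ (Hd=1),\qquad \rho(t)\sim\frac1{\kappa t}\ \ (Hd>1),
$$
where
$$
\kappa=\beta\int_{|y|\le a}\mathbf E\exp\Big(-\beta\int_0^\infty\mathbf 1_{\{|y+\sqrt2B_r|\le a\}}\,dr\Big)\,dy>0. \tag{1}
$$
These are Theorems 10 and 12. We do not prove that $t^{Hd}\rho(t)$ converges when $Hd<1$, and we do not treat instantaneous reaction.

The difficulty is that survival biases the past of a particle, and hence its future. Our upper bound holds whatever the predicted trajectories are. It implies that the bias is moderate and that perturbations of the system spread over distances of order $t^H$. A parity argument then settles the compact case.

When $Hd\ge1$ we derive an approximate rate equation, as in [2], whose error term is the variance of the local density. Jensen's inequality for the survival of a test particle gives a bound in the opposite direction. Comparing the two forces this variance to be negligible.

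Section 2 contains the construction and the facts we need on fBm, whose proofs are in the Appendix. Section 3 gives the general estimates and treats $Hd<1$. Section 4 treats $Hd\ge1$, using two propositions proved in Section 5.

## 2. Preliminaries

### 2.1. Notation and construction of the system

Positive constants $c,C$ depend only on $d,H,\lambda,a,\beta$ and on their subscripts. We write $\omega$ for the volume of a ball of radius $a$, $\|\cdot\|_q$ for the norm of $L^q(\mathbf P)$, and sd for standard deviation. For $t\ge1$ let
$$
G(t)=1+\int_1^ts^{-Hd}ds,\qquad V(t)=\frac t{G(t)},\qquad n(t)=\frac{t^{Hd}}{V(t)},
$$
and let $V=1$ on $[0,1]$. In the three regimes, $V(t)$ has order $t^{Hd}$, $t/\log t$ and $t$. Since $G(t)\ge t^{1-Hd}$, the function $V$ is non-decreasing and $n\ge1$. Also $V(yt)\le yV(t)$ for $y\ge1$.

For a path $f$ we set
$$
[f]_T=T^{-H/2}\sup_{0\le s<s'\le T}\frac{|f_{s'}-f_s|}{(s'-s)^{H/2}},
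$$
so that $|f_s-f_0|\le T^H[f]_T$ on $[0,T]$.

For translation-covariant weights $f_i\ge0$ and a covariant set $S$ of particles, we write
$$
\langle f_i;S\rangle=\mathbf E\sum_{i\in S,\ x_i\in[0,1]^d}f_i
$$
and call $\langle1;S\rangle$ the *density* of $S$. The density of a set of tuples is defined by counting each tuple at one of its members. By mass transport, the choice of member is irrelevant. We use the Campbell and Mecke formulas [13] freely.

If $Y_j\in[0,b]$ are independent, $Y=\sum Y_j$ and $\mu=\mathbf EY$, then $\mathbf EY^p\le\mu\,\mathbf E(Y+b)^{p-1}$. By induction,
$$
\|Y\|_4\le\mu+3b. \tag{2}
$$

Each pair of particles carries an independent Poisson clock of rate $\beta$. A *contact* of $i$ and $j$ is a ring of their clock at which $|X_i-X_j|\le a$. Paths and contacts remain defined after death. We write $i\sim_Jj$ if the pair has a contact in the interval $J$.

A contact is a *reaction* if neither particle had an earlier reaction. Let $S_t$ be the set of particles with no reaction up to time $t$, so that $\rho(t)$ is its density. The filtration $(\mathcal F_t)$ is generated by the starting points, paths and clocks. We write $\mathbf E_t=\mathbf E(\cdot|\mathcal F_t)$, and $\mathbf E_tB^i$ is the predicted path $s\mapsto\mathbf E_tB^i_s$.

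A *chain* of length $p$ is a sequence of distinct particles $i_0,\dots,i_p$ joined by contacts at increasing times. By the Mecke formula, chains of length $p$ in $[0,T]$ have density
$$
\lambda(\lambda\beta\omega T)^p/p!\,. \tag{3}
$$
So each particle is an end of finitely many such chains. The recursion defining reactions therefore terminates, and the system is well defined. This is the descending chain argument of [8].

The next lemma is the alternating path argument familiar from stable matchings; compare [10]. We run the dynamics on two subsets $\Pi_1,\Pi_2$ of one Poisson family, with the same paths and clocks. The survivors are denoted by $S^1_t,S^2_t$. A *source* is an element of $\Pi_1\triangle\Pi_2$.

**Lemma 1.** *Each element of $S^1_t\triangle S^2_t$ is the last particle of a chain in $[0,t]$, possibly of length $0$, which starts at a source and consists of reactions of either system. These chains are disjoint. If the number of sources is finite and odd, then $S^1_t\ne S^2_t$.*

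*Proof.* Consider the graph whose edges are the reactions up to time $t$ that occur in exactly one system. Degrees are at most two, and at most one at sources. Each edge has either a source as an endpoint or an earlier adjacent edge. The set $S^1_t\triangle S^2_t$ consists of the sources of degree zero and the other particles of degree one.

Starting from a particle of the latter kind, the times decrease along its component. So this component is a finite path ending at a source, which proves the first two claims.

Starting from a source, the times have no interior local minimum, so the component is again a finite path. If $S^1_t=S^2_t$, these paths pair off the sources. ∎

### 2.2. Some facts on fractional Brownian motion

Put $\theta=\frac14\min(H,1-H)$. Variances of Gaussian vectors are understood coordinatewise.

**Lemma 2.** *In the natural filtration of $B$, the following hold.*

(a) $cr^{2H}\le\operatorname{Var}(B_{s+r}|\mathcal F_s)\le r^{2H}$.

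(b) $\|[\mathbf E_vB]_T\|_q\le C_q(v/T)^\theta$ *for $0<v\le T$.*

(c) $\operatorname{sd}\mathbf E(B_{s+r}-B_s|\mathcal F_v,B_s)\le Cr^H(r/(s-v))^\theta$ *for $0<r\le s-v$.*

(d) *Let $\zeta$ be the image of $(r^{-H}(B_{s+r}-B_s))_{1\le r\le\ell}$ under an orthogonal projection of the Gaussian space. If $F$ is $1$-Lipschitz on $L^2([1,\ell],dr/r)$, then $\mathbf P(|F(\zeta)-\mathbf EF(\zeta)|>x)\le2e^{-cx^2}$.*

The next lemma extracts from $B$ independent random translations acting on prescribed time intervals.

**Lemma 3.** *In each of the following cases, $B$ can be realized as $B'+\sum_m\xi_m\phi_m$, where the $\xi_m$ are independent standard Gaussian vectors, independent of $B'$.*

(a) *Given $2v\le T\le Kv$, there is a single function $\phi$, equal to $0$ on $[0,v]$ and to $c_KT^H$ on $[2v,T]$.*

(b) *Given consecutive intervals $(J_m)_{m\ge l}$ in $(0,\infty)$ with $|J_m|\le|J_{m+1}|\le2|J_m|$, there is one function $\phi_m$ for each $m>l$. It equals $c|J_m|^H$ on $J_m$ and vanishes at distance more than $|J_m|/8$ from $J_m$.*

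For a pair with difference $D=X_i-X_j$, its *sausage* on $J$ is
$$
\Sigma_{ij}(J)=\int_{\mathbf R^d}\Big(1-\exp\Big(-\beta\int_J\mathbf 1_{\{|y+D_s|\le a\}}ds\Big)\Big)dy .
$$
It depends only on the increments of $D$ in $J$, and
$$
\Sigma_{ij}(J)\le\beta\omega|J|,\qquad \Sigma_{ij}(J)\le C(a+\operatorname{osc}_JD)^d. \tag{4}
$$
We write $\Sigma(J)$ when $D=\sqrt2B$. By the Mecke formula, the ordered pairs with $i\sim_Jj$ and $\Sigma_{ij}(J)>b$ have density $\lambda^2\mathbf E(\Sigma(J);\Sigma(J)>b)$.

**Lemma 4.** *Let $Hd\ge1$. For every $q$ there is $C_q$ such that, for $|J|\ge1$,*
$$
\mathbf E\big(\Sigma(J);\ \Sigma(J)>C_qV(|J|)\big)\le C_q|J|^{-q}.
$$

## 3. General estimates and the compact case

### 3.1. The upper bound

**Theorem 5.** *For all $d$ and $H$, $\rho(t)\le C/V(t)$.*

It follows from a one-step estimate.

**Lemma 6.** *There are $c_0,C_0>0$ with the following properties for all $v\ge0$ and $\tau\ge1$.*

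(a) *If $\rho(v)\ge6/V(\tau)$, then $\rho(v+\tau)\le(1-c_0)\rho(v)$.*

(b) *Let $U\subset S_v$ be finite and $\mathcal F_v$-measurable. Suppose that the points $\mathbf E_vX_i(s)$, for $i\in U$ and $s\in[v,v+\tau]$, lie in a ball of radius $R\ge\tau^H$. If $|U|\ge C_0R^d/V(\tau)$, then $\mathbf E_v|U\cap S_{v+\tau}|\le(1-c_0)|U|$.*

*Proof.* In case (a) put $U=S_v$. Let $k=\lceil n(\tau)\rceil+1\le3n(\tau)$, and condition on an independent, uniformly shifted grid of mesh $\tau^H$.

For each $s\in[v+\tau/2,v+\tau]$ and each cell, split the particles $i\in U$ with $\mathbf E_vX_i(s)$ in that cell into groups of size $k$, leaving fewer than $k$. We do this in the lexicographic order of starting points. Let $f_i$ be the fraction of times $s$ at which $i$ belongs to a group. Since $k\tau^{-Hd}\le3/V(\tau)$, we have $\langle f_i;U\rangle\ge\rho(v)/2$ in case (a). Likewise $\sum_Uf_i\ge|U|/2$ in case (b), if $C_0$ is large.

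Let $L_{ij}$ count the contacts of $i$ and $j$ at times when they are in the same group, and let $L_i=\sum_jL_{ij}$. By Lemma 2(a), at such a time the conditional probability that $|X_i-X_j|\le a$ is at least $c\tau^{-Hd}$. It is at most $C\tau^{-Hd}$, even given $X_i$. As $k\tau^{1-Hd}\asymp G(\tau)$,
$$
\mathbf E_vL_i\ge cf_iG(\tau),\qquad \mathbf E(L_i|\mathcal F_v,X_i)\le CG(\tau).
$$
Conditioning at the earlier of two contacts gives $\mathbf E_vL_{ij}^2\le CG(\tau)\mathbf E_vL_{ij}$, again by Lemma 2(a). The $L_{ij}$ are independent given $(\mathcal F_v,X_i)$. Hence $\mathbf E_vL_i^2\le CG(\tau)^2$.

Every counted contact has an endpoint in $Z=U\setminus S_{v+\tau}$. In case (b), this and the Cauchy–Schwarz inequality give
$$
c|U|G(\tau)\le\mathbf E_v\sum_UL_i\le2\,\mathbf E_v\sum_ZL_i\le C(\mathbf E_v|Z|)^{1/2}|U|^{1/2}G(\tau).
$$
This proves (b). The same computation with densities proves (a). ∎

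*Proof of Theorem 5.* Choose $p$ with $(1-c_0)^p\le1/4$. For $t\ge p$, apply (a) to $p$ steps of length $t/p$. We obtain $\rho(2t)\le\max(\rho(t)/4,6p/V(t))$. Thus $\rho(2t)V(2t)\le\max(\rho(t)V(t)/2,12p)$, and $\rho V$ is bounded. ∎

### 3.2. Moment bounds for the survivors

Let $N_v(Q)$ be the number of $i\in S_v$ with $x_i\in Q$. For $1\le v\le T$ put
$$
W_{v,T}(x)=\frac{V(v)}{T^{Hd}}\sum_{j\in S_v}\frac{\mathbf E_v(1+[B^j]_T)^{d+1}}{(1+|x_j-x|/T^H)^{d+1}},\qquad \Lambda_i=(1+[B^i]_T)^{d+1}W_{v,T}(x_i).
$$

**Proposition 7.** *For every $q\ge1$ the following hold.*

(i) *For $0<v\le T$, $\langle[\mathbf E_vB^i]_T^q;S_v\rangle\le C_q(v/T)^{\theta q}/V(v)$ and $\langle[B^i]_T^q;S_v\rangle\le C_q/V(v)$.*

(ii) *For $v\ge1$ and a cube $Q$ of side $v^H$, $\|N_v(Q)\|_q\le C_qn(v)$.*

(iii) *For $1\le v\le T$, $\|W_{v,T}(x)\|_q\le C_q$ and $\langle\Lambda_i^q;S_v\rangle\le C_q/V(v)$.*

*Proof. Step 1: Proof of (i).* By Hölder's inequality and Theorem 5 we may assume $\theta q>1$. With $v_k=2^{-k}v$, write
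$$
\mathbf E_vB^i=\sum_{k\ge0}(\mathbf E_{v_k}-\mathbf E_{v_{k+1}})B^i .
$$
The $k$th term is independent of $\mathcal F_{v_{k+1}}$, and $S_v\subset S_{v_{k+1}}$. By Lemma 2(b), the quantity $\langle[\,\cdot\,]_T^q;S_v\rangle$ for this term is at most
$$
C_q\rho(v_{k+1})(v_k/T)^{\theta q}\le C_q2^{k(1-\theta q)}(v/T)^{\theta q}/V(v).
$$
Minkowski's inequality gives the first bound. The second follows because $B^i-\mathbf E_vB^i$ is independent of $\mathcal F_v$.

*Step 2: Proof of (ii).* Let $y$ be an integer with $1\le y\le v/2$. Put $\tau=v/(2y)$ and $s_l=v/2+l\tau$. Define the decreasing sets
$$
U_l=\Big\{i\in S_{s_l}:\ x_i\in Q,\ \max_{0\le k\le l}[\mathbf E_{s_k}B^i]_v\le y\Big\},\qquad 0\le l\le y.
$$
Lemma 6(b) applies to $U_l$ whenever $|U_l|\ge N^*:=Cy^{d+1}n(v)$. So $\mathbf E(|U_l|;|U_l|\ge N^*)$ decreases by a factor $1-c_0$ at each step, and $\mathbf P(|U_y|\ge N^*)\le C(1-c_0)^y$.

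By Doob's inequality given $\mathcal F_{v/2}$ and by (i), $\mathbf E(N_v(Q)-|U_y|)\le C_py^{-p}n(v)$ for every $p$. Therefore
$$
\mathbf P(N_v(Q)\ge2N^*)\le C_py^{-p}.
$$
This also holds for $y>v/2$, since $N_v(Q)$ is then dominated by a Poisson variable of mean at most $Cy^d$. As $p$ is arbitrary, (ii) follows.

*Step 3: Proof of (iii).* In a cube of side $T^H$, count the $j\in S_v$ with $1+[B^j]_T\ge2^l$, and divide by $T^{Hd}/V(v)$. The result is bounded in $L^{2q}$ by (ii), and has mean at most $C_p2^{-pl}$ for every $p$ by (i). By interpolation its $L^q$ norm is at most $C_q2^{-(d+2)l}$. Summing over $l$ and over cubes bounds $\|W_{v,T}(x)\|_q$.

On $Q=[0,v^H]^d$ we have $W_{v,T}(x)\le CW_{v,T}(0)$. Hence
$$
\langle W_{v,T}(x_i)^{2q};S_v\rangle\le C_qv^{-Hd}\,\mathbf E\big(N_v(Q)W_{v,T}(0)^{2q}\big)\le C_q/V(v).
$$
We conclude by (i) and the Cauchy–Schwarz inequality. ∎

**Lemma 8.** *Let $v\ge1$, $T\le Kv$, $J\subset[2v,T]$ and $b>0$. For $j\ne i$ put $P_j=\mathbf P(i\sim_Jj,\ \Sigma_{ij}(J)\le b\,|\,\mathcal F_v,X_i)$. Then*
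$$
P_j\le C_Kb\,T^{-Hd},\qquad \sum_{j\in S_v\setminus\{i\}}P_j\le C_Kb\,\Lambda_i/V(v).
$$

*Proof.* Write $B^j=B'+\xi\phi$ as in Lemma 3(a). On $J$ the second term is a translation by $y=c_KT^H\xi$, which does not change $\Sigma_{ij}(J)$. The density of $y$ is at most $C_KT^{-Hd}(1+|y|/T^H)^{-d-1}$. Integrating over $y$ gives the first bound.

A contact requires $|x_j-x_i|\le a+|y|+T^H([B']_T+[B^i]_T)$. Consequently
$$
P_j\le C_Kb\,T^{-Hd}\,\frac{(1+[B^i]_T)^{d+1}\,\mathbf E_v(1+[B']_T)^{d+1}}{(1+|x_j-x_i|/T^H)^{d+1}} .
$$
Since $B'=\mathbf E(B^j|B')$, Jensen's inequality allows us to replace $B'$ by $B^j$. It remains to sum over $j$. ∎

### 3.3. Spreading of a perturbation

Let $\Pi,\Pi'$ be independent copies of the Poisson family, with clocks on all pairs of $\Pi\cup\Pi'$. For a Borel set $A$, let $\Pi_1=\Pi$. Let $\Pi_2$ consist of the particles of $\Pi$ starting outside $A$ and those of $\Pi'$ starting in $A$. Both systems have the original law.

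**Proposition 9.** *There is $R_0\ge\sqrt d$ such that, for all $A$, $t\ge2$ and $R\ge R_0$, one can define a random set of bad particles with the following properties.*

(i) *The mean number of bad particles starting in any given ball of radius $2Rt^H$ is at most $CR^{-4}n(t)$.*

(ii) *Suppose that a chain $i_0,\dots,i_p$ in $[0,t]$ consists of reactions of either system and contains no bad particle, except possibly one of its ends. Then $|x_{i_0}-x_{i_p}|\le Rt^H$.*

*Proof.* Fix $b_0=\lceil6/H\rceil+d+1$, $b_1=2b_0+2$ and an integer $q\ge b_1(d+4+4/H)$.

For $u\ge1$ and an integer $M\ge2$, we first define a set $\mathcal B(u,M)$ with intensity at most $CM^{-q}/V(u)$ on every cube of side $u^H$. It will satisfy (ii) with the bound $CM^{b_1}u^H$ for chains in $[u,2u]$, and for chains in $[0,2u]$ if $u<2$.

*Step 1: The case $u\ge M^{2b_0}$.* Cut $[u,2u]$ into $M^{b_0}$ equal windows $J$, so that $|J|\ge\sqrt u$. Call a contact of $i,j$ in $J$ *regular* if
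$$
|x_i-x_j|\le C_1Mu^H,\qquad \Sigma_{ij}(J)\le C_1M^{-d-1}V(u).
$$
Take $C_1$ large. The first condition holds if $[B^i]_{2u},[B^j]_{2u}\le M$. When $Hd<1$ so does the second, by (4), because then $a+\operatorname{osc}_JD\le CM^{-2}u^H$. When $Hd\ge1$ we have $V(|J|)\le CM^{-b_0}V(u)$, and Lemma 4 shows that the pairs in contact which violate the second condition have density at most $Cu^{-q-1}$.

Put in $\mathcal B(u,M)$ both particles of every irregular reaction of either system in $[u,2u]$. A particle reacts at most once in each system. So by Proposition 7(i), these particles have intensity at most $CM^{-q}/V(u)$.

Let $p_0=q+b_0+d$. Add the last particle of every chain of length $p_0$ in $S^1_{u/2}\cup S^2_{u/2}$ whose contacts are regular and lie in one window.

Given $\mathcal F_{u/2}$, a fixed tuple forms such a chain in a fixed window with probability at most $(CM^{-d-1}/n(u))^{p_0}$. This follows by applying the first bound of Lemma 8 to its particles, from last to first. By Proposition 7(ii), the mean number of tuples that satisfy the distance conditions and end in a given cube of side $u^H$ is at most $C(M^dn(u))^{p_0+1}$. The mean number of added particles in this cube is thus at most
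$$
CM^{b_0+d-p_0}n(u)=CM^{-q}n(u).
$$
A chain as in (ii) has only regular contacts, and at most $p_0$ of them in each window. This gives the required displacement bound.

*Step 2: The case $u<M^{2b_0}$.* Put in $\mathcal B(u,M)$ the particles with $[B^i]_{2u}>M$ and their reaction partners. Add the last particle of every chain of $\Pi\cup\Pi'$ in $[0,2u]$ of length $M^{2b_0+1}$. By (3), the intensity of this set decays faster than any power of $M$, while $V(u)\le M^{2b_0}$. A chain as in (ii) has at most $M^{2b_0+1}$ steps, each of size at most $CMu^H$.

*Step 3: Summation over scales.* Let $u_k=2^{-k}t$, for those $k\ge1$ with $u_k\ge1$, and let $M_k=\lceil M2^{kH/(2b_1)}\rceil$. The bad set is $\bigcup_k\mathcal B(u_k,M_k)$.

The displacement in (ii) is at most $\sum_kCM_k^{b_1}u_k^H\le C_2M^{b_1}t^H$. We choose $M=\lfloor(R/C_2)^{1/b_1}\rfloor$. The mean in (i) is then at most
$$
CR^dn(t)\sum_k2^kM_k^{-q}\le CR^dM^{-q}n(t)\le CR^{-4}n(t).\qquad∎
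$$

### 3.4. Two consequences

**Theorem 10.** *If $Hd<1$, then $ct^{-Hd}\le\rho(t)\le Ct^{-Hd}$ for $t\ge2$.*

*Proof.* The upper bound is Theorem 5. For the lower bound take $A=[0,1]^d$. The number of sources is odd with probability $p_*=(1-e^{-4\lambda})/2$. Since $n$ is bounded, we can fix $R$ so that the bound in Proposition 9(i) is at most $p_*/2$ for all $t$.

With probability at least $p_*/2$, the number of sources is odd and no bad particle starts in the ball $\mathcal O$ of radius $2Rt^H$ about the origin. Lemma 1 then gives a chain from $A$ to a survivor of one of the two systems. By Proposition 9(ii), its first bad particle would start in $\mathcal O$. So it has none, and the survivor starts in $\mathcal O$. Hence $2\rho(t)|\mathcal O|\ge p_*/2$. ∎

For $v\le w<s$, let $p_i^w(s,\cdot)$ be the density of $X_i(s)$ given $\mathcal F_w$. The *predicted density*
$$
\Phi_{v,w}(s,y)=\sum_{i\in S_v}p_i^w(s,y)
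$$
is stationary in $y$ and has mean $\rho(v)$.

**Corollary 11.** *There is $\eta>0$ such that, for $s\ge2v\ge4$,*
$$
\|\Phi_{v,v}(s,0)\|_4\le C/V(v),\qquad \operatorname{sd}\Phi_{v,v}(s,0)\le C(v/s)^\eta/V(v).
$$

*Proof.* We have $\Phi_{v,v}(s,0)=\sum_{S_v}g(x_i+\mathbf E_vB^i_s)$, where $g$ is a centered Gaussian density with variance of order $s^{2H}$. This sum is at most $CW_{v,s}(0)/V(v)$, which gives the first bound.

Let $Q,Q'$ be cubes of side $v^H$ whose centers are at distance $6Rv^H$, with $R\ge R_0$. Let $A$ be the half-space that contains $Q'$ and is bounded by the bisector of the centers. Let $\tilde N$ be the count in $Q$ for the system $\Pi_2$.

For each element of $S^1_v\triangle S^2_v$ starting in $Q$, the chain of Lemma 1 must contain a bad particle. The last such particle starts within $Rv^H$ of $Q$. The chains are disjoint, so $\|N_v(Q)-\tilde N\|_1\le CR^{-4}n(v)$. Interpolation with the $L^4$ bound gives $\|N_v(Q)-\tilde N\|_2\le CR^{-1}n(v)$.

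We approximate $N_v(Q')$ in the same way, using $A^c$. The two approximations use disjoint sets of particles and are independent. Therefore
$$
|\operatorname{Cov}(N_v(Q),N_v(Q'))|\le CR^{-1}n(v)^2 .
$$
Tile $\mathbf R^d$ by such cubes, with centers $c_Q$, and put $\Psi=\sum_Qg(c_Q)N_v(Q)$. Then $\|\Psi\|_4\le C/V(v)$ and $\operatorname{Var}\Psi\le C(v/s)^{H/2}/V(v)^2$.

Since $\|g(\cdot+y)-g\|_{L^1}\le C|y|/s^H$, Proposition 7(i) gives $\|\Phi_{v,v}(s,0)-\Psi\|_1\le C(v/s)^\theta/V(v)$. A last interpolation concludes the proof. ∎

## 4. The critical and non-compact cases

From now on $Hd\ge1$. Let $\kappa_t=(4\pi)^{d/2}/\log t$ if $Hd=1$. If $Hd>1$, let $\kappa_t=\kappa$ be given by (1); it is positive because the occupation time in (1) has finite mean. In both cases $t\kappa_t\asymp V(t)$.

**Theorem 12.** *If $Hd\ge1$, then $t\kappa_t\rho(t)\to1$ as $t\to\infty$.*

### 4.1. Two estimates on the loss of particles

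We use the grid
$$
t_0=e,\qquad \delta_m=(\log t_m)^{-1/2},\qquad t_{m+1}=(1+\delta_m)t_m,\qquad J_m=[t_m,t_{m+1}].
$$
The normalized density and its normalized variance are
$$
z_m=t_m\kappa_{t_m}\rho(t_m),\qquad \sigma_m^2=\frac{V(t_m)^2}{|J_m|}\int_{J_m}\operatorname{Var}\Phi_{t_{m-1},t_{m-1}}(s,0)\,ds .
$$
The sequence $(z_m)$ is bounded by Theorem 5. The first estimate is the approximate rate equation.

**Proposition 13.** *The sequence $(\sigma_m)$ is bounded, and*
$$
\rho(t_m)-\rho(t_{m+1})=\kappa_{t_m}|J_m|\Big(\rho(t_m)^2+\frac{\sigma_m^2+o(1)}{V(t_m)^2}\Big). \tag{5}
$$

The second estimate bounds the loss from above. Its error term is linear in $\sigma_m$ and is damped in time.

**Proposition 14.** (i) $\limsup z_m>0$.

(ii) *There is $C$ such that, for all $K>1$ and $\varepsilon>0$,*
$$
\log\frac{\rho(t_l)}{\rho(t_L)}\le\sum_{m=l}^{L-1}\delta_m\Big(z_m+\frac C\varepsilon\Big(\frac{t_l}{t_m}\Big)^\eta\sigma_m\Big)+o(1) \tag{6}
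$$
*as $l\to\infty$, uniformly over $l<L$ with $t_L\le Kt_l$ and $z_l\ge\varepsilon$.*

### 4.2. Proof of Theorem 12

We use that $\sum_{m\ge l}\delta_m(t_l/t_m)^\eta\le C$, and that $\sum_{m=l}^{L-1}\delta_m=\log(t_L/t_l)+o(1)$ when $t_L/t_l$ is bounded.

*Step 1: The sequence $(z_m)$ is bounded below.* Fix $\varepsilon<1/2$ such that $z_l\ge\varepsilon$ infinitely often. For such an $l$, let $L$ be the first index with $t_L\ge Kt_l$.

Suppose that $z_m<\varepsilon$ for all $l<m\le L$. The left side of (6) is then at least $\log K+o(1)$, and the right side is at most $\frac12\log K+C/\varepsilon+o(1)$. This is impossible for a large fixed $K$ and all large $l$. So the successive times $t_m$ at which $z_m\ge\varepsilon$ have bounded ratios. As $\rho$ is non-increasing, $\liminf z_m>0$.

*Step 2: The variance vanishes.* We can now divide (5) by $\rho(t_m)$ and obtain
$$
\log\frac{\rho(t_m)}{\rho(t_{m+1})}\ge\delta_m\big(z_m+c\sigma_m^2+o(1)\big).
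$$
We sum and compare with (6). The terms $z_m$ cancel, and for bounded $t_L/t_l$,
$$
\sum_{m=l}^{L-1}\delta_m\sigma_m^2\le C\sum_{m=l}^{L-1}\delta_m(t_l/t_m)^\eta\sigma_m+o(1). \tag{7}
$$
The constant $C$ does not depend on the bound for $t_L/t_l$.

Let $\nu$ be the measure with mass $\delta_m\sigma_m^2$ at $\log t_m$. By (7), there is $C_3$ such that $\limsup_{x\to\infty}\nu([x,x+T])\le C_3$ for every $T$.

Fix an integer $p$. For large $x$, the interval $[x-p^2,x)$ contains a subinterval of length $p$ and mass at most $2C_3/p$. Apply (7) from the first grid point of this subinterval up to $x+1$. On the right side we use the Cauchy–Schwarz inequality on the subinterval, and $\sigma_m\le C$ beyond it. This gives
$$
\limsup_{x\to\infty}\nu([x,x+1])\le C(p^{-1/2}+e^{-\eta p}).
$$
Hence $\nu([x,x+1])\to0$.

*Step 3: Conclusion.* By (5) and Step 1,
$$
\frac1{\rho(t_{m+1})}-\frac1{\rho(t_m)}=\kappa_{t_m}|J_m|\big(1+O(\sigma_m^2)+o(1)\big).
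$$
Sum over $t_L/K\le t_m<t_L$ and divide by $t_L\kappa_{t_L}$. By Steps 1 and 2, $\limsup_L|1/z_L-1|\le C/K$. Thus $z_L\to1$, and the theorem follows from the monotonicity of $\rho$. ∎

## 5. Proofs

### 5.1. Counting pairs in contact

Fix $K>1$ and let $m\to\infty$. We abbreviate $u=t_m$, $w=t_{m-1}$, $\delta=\delta_m$ and $V=V(u)$. The symbols $O$ and $o$ may depend on $K$. From the definitions,
$$
V(\delta u)\le C\delta V,\qquad V(\delta u)(\delta u)^{-Hd}\le C\delta^2,\qquad (\delta u)^{-Hd}=o(1/V). \tag{8}
$$
When $|J|\asymp\delta u$, we call a pair *thin* on $J$ if $\Sigma_{ij}(J)\le C_qV(|J|)$, with $q=10$ in Lemma 4, and *thick* otherwise. Thick pairs with a contact in $J$ have density $O(u^{-9})$.

For $v\in[u/K,w]$ and $s\in[t_m,t_{m+2}]$, write $\Phi_v=\Phi_{v,w}$. For large $m$,
$$
\|\Phi_v(s,0)\|_4\le C/V(v),\qquad \operatorname{sd}\Phi_v(s,0)\le C(v/u)^\eta/V(v), \tag{9}
$$
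with $C$ independent of $K$.

To see this, suppose first that $v\le s/2$. Given $\mathcal F_v$, the terms $p_i^w(s,0)$ are independent, are uniformly $o(1/V)$ by (8), and have total mean $\Phi_{v,v}(s,0)$. So $\|\Phi_v-\Phi_{v,v}\|_2=o(1/V)$, and (9) follows from (2) and Corollary 11. If $v>s/2$, we use $\Phi_v\le\Phi_{s/2}$.

Let $\mathcal E(J;v,v')$ be the density of ordered pairs $(i,j)\in S_v\times S_{v'}$ with $i\sim_Jj$.

**Lemma 15.** *Uniformly in $v,v'\in[u/K,w]$ and in intervals $J\subset[t_m,t_{m+2}]$ with $|J|\ge|J_m|$,*
$$
\mathcal E(J;v,v')=\kappa_u\int_Jf(s)\,ds+o(\delta/V),\qquad f(s)=\mathbf E\big(\Phi_v(s,0)\Phi_{v'}(s,0)\big).
$$

*Proof. Step 1: Position and local increments of a pair.* By (9), $f=O(V^{-2})$. Among the pairs of $S_v\times S_{v'}$, the variable $D_s=X_i(s)-X_j(s)$ has intensity $\mathbf E(\Phi_v(s,y)\Phi_{v'}(s,0))$ at $y$, minus a diagonal term. By (8), the diagonal term is $o(V^{-2})$.

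For $|y|\le a$, the difference $\Phi_v(s,y)-\Phi_v(s,0)$ has $L^1$ norm at most $C\rho(v)(\delta u)^{-H}$. By (9), its $L^2$ norm is $o(1/V)$. Hence
$$
D_s\text{ has intensity } f(s)+o(V^{-2})\text{ on }\{|y|\le a\}. \tag{10}
$$

Let $\ell$ be a large constant if $Hd>1$. If $Hd=1$, let $\ell=u^{1-\varepsilon}$ with $\varepsilon$ small. Let $\mathcal G_s$ be generated by $\mathcal F_w$ and the positions at time $s$. For $0\le r\le\ell$ write
$$
D_{s+r}-D_s=\Delta_r+e_r,\qquad e_r=\mathbf E(D_{s+r}-D_s|\mathcal G_s),\qquad |e|_*=\int_0^\ell\frac{|e_r|}{r^H}\frac{dr}{1+r}.
$$
The Gaussian process $\Delta$ is independent of $\mathcal G_s$. In particular it is independent of $D_s$ and of membership in $S_v\times S_{v'}$.

For two unconditioned paths, Lemma 2(c) gives $\||e|_*\|_q\le C_q(\ell/\delta u)^\theta$ for all $q$. So $|e|_*>1/\log u$ has probability $O(u^{-3})$. By the Mecke formula, the pairs with this property contribute $O(u^{-3})$ to the intensity of $D_s$, even if we count dead particles too. We call them *exceptional* at time $s$.

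*Step 2: The case $Hd>1$.* We count each pair at its last contact in $J$. By Lemma 2(a), a contact at time $s$ is followed by another one after $s+\ell$ with conditional probability at most $C\ell^{1-Hd}$. So we may count instead the contacts that are not followed by another within time $\ell$. The error is $O((\ell^{1-Hd}|J|+\ell)V^{-2})$.

Given $\mathcal G_s$ and $D_s=y$, the probability of no contact in $(s,s+\ell]$ is $\psi(y,e)$, where for deterministic $e$,
$$
\psi(y,e)=\mathbf E\exp\Big(-\beta\int_0^\ell\mathbf 1_{\{|y+\Delta_r+e_r|\le a\}}dr\Big).
$$
For large $m$, $\Delta_r$ has variance at least $r^{2H}$. Therefore
$$
|\psi(y,e)-\psi(y,0)|\le C_\ell\int_0^\ell\min(1,r^{-Hd}|e_r|)\,dr,
$$
which tends to $0$ with $|e|_*$. For non-exceptional pairs, $\psi(y,e)$ is thus within $o(1)$ of its unconditioned average. That average is the expectation in (1), with the time integral stopped at $\ell$. We integrate against (10), and let $m\to\infty$ and then $\ell\to\infty$.

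*Step 3: The case $Hd=1$.* Let $\beta\Gamma_s$ be the conditional mean, given $\mathcal F_s$, of the number of contacts of the pair in $J$ after time $s$. By Lemma 2(a), $\Gamma_s\le C\log u$.

Put $\zeta_r=r^{-H}\mathbf E_s(D_{s+r}-D_s)$. The conditional density of $r^{-H}(D_{s+r}-D_s)$ at $0$ is $g_r(\zeta_r)$, where $g_r$ is a centered Gaussian density with variance in $[c,2]$. If $|D_s|\le a$ and $r\ge1$, then
$$
\mathbf P(|D_{s+r}|\le a|\mathcal F_s)=\omega r^{-1}\big(g_r(\zeta_r)+O(r^{-H})\big).
$$
So if also $s+\ell\in J$,
$$
\Gamma_s=\omega F(\zeta)+O(1+\varepsilon\log u),\qquad F(\zeta)=\int_1^\ell g_r(\zeta_r)\frac{dr}r .
$$
For unconditioned paths, $\mathbf Eg_r(\zeta_r)=(4\pi)^{-d/2}$.

The process $\zeta'_r=\zeta_r-r^{-H}e_r$ is independent of $\mathcal G_s$, and $|F(\zeta)-F(\zeta')|\le C|e|_*$. In particular $\mathbf EF(\zeta')=(4\pi)^{-d/2}\log\ell+o(1)$. The functional $F$ is $C\sqrt{\log u}$-Lipschitz on $L^2(dr/r)$. By Lemma 2(d), $F(\zeta')$ is within $\varepsilon\log u$ of its mean, except with probability at most $2u^{-c\varepsilon^2}$.

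Together with Step 1, this shows that
$$
\Gamma_s=\omega(4\pi)^{-d/2}(1+O(\varepsilon))\log u
$$
at all contacts in $J$, apart from a set of contacts of density $O(u^{-c_\varepsilon}|J|V^{-2})$.

We now count all contacts in $J$ in two ways: by (10), and by summing $1+\beta\Gamma_s$ over first contacts. This gives
$$
\beta\omega\int_Jf+o(|J|V^{-2})=\beta\omega(4\pi)^{-d/2}(1+O(\varepsilon))\log u\cdot\mathcal E(J;v,v').
$$
As $\varepsilon$ is arbitrary and $\kappa_u|J|V^{-2}\asymp\delta/V$, the lemma follows. ∎

### 5.2. Proof of Proposition 13

The boundedness of $\sigma_m$ follows from (9).

Clearly $\rho(t_m)-\rho(t_{m+1})\le\mathcal E(J_m;w,w)$. Let $J=J_{m-1}\cup J_m$. A pair counted on the right does react in $J_m$, unless it also has a contact in $J_{m-1}$, or one of its members has a contact in $J$ with a third particle of $S_w$.

For the first exception, apply Lemma 15 with $m-1$ in place of $m$ and $v=v'=t_{m-2}$. The main term is additive in the interval, so these pairs have density at most
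$$
\mathcal E(J_{m-1};v,v)+\mathcal E(J_m;v,v)-\mathcal E(J;v,v)=o(\delta/V).
$$

For the second exception, consider triples with $j\sim_Ji\sim_Jk$. By the Mecke formula, those containing a thick pair have density $O(u^{-8})$. For the others, apply Lemma 8 with $v=u/4$ and $T=2u$. The two contacts are independent given $(\mathcal F_v,X_i)$. By (8) and Proposition 7(iii), the density of these triples is at most
$$
C\delta^2\langle\Lambda_i^2;S_v\rangle\le C\delta^2/V .
$$

By Lemma 15 we conclude that
$$
\rho(t_m)-\rho(t_{m+1})=\kappa_u|J_m|\big(\rho(w)^2+\sigma_m^2V^{-2}\big)+o(\delta/V).
$$
In particular these differences are $O(\delta/V)$. So we may replace $\rho(w)$ by $\rho(u)$, which gives (5). ∎

### 5.3. Proof of Proposition 14

*Step 1: A test particle.* Take an independent particle with path $B$ and its own clocks, which does not act on the system. Let $\mathcal A_t$ be the event that it has no contact with a living particle up to time $t$. A real particle added to the system would have no effect until its first such contact. So the Mecke formula gives
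$$
\rho(t)=\lambda\mathbf P(\mathcal A_t).
$$
Fix $l$, put $v=t_l$, and write $B=B'+\sum_{m>l}\xi_m\phi_m$ as in Lemma 3(b). Let $\mathcal R$ be generated by $B'$ and the whole system. For $m\ge l$, let $E_m$ be the event that the test particle has a contact in $J_m$ with a particle of $S_{t_m}$. Put $\pi_m=\mathbf P(E_m|\mathcal R)$.

Given $\mathcal R$, the event $E_m$ depends only on $\xi_{m-1},\xi_m,\xi_{m+1}$ and the test clocks in $J_m$. The event $\mathcal A_v$ depends only on the test clocks before $v$. Hence the numbers $h_m=\mathbf P(E_l^c\cap\dots\cap E_m^c|\mathcal R)$, with $h_m=1$ for $m<l$, satisfy
$$
h_m\ge h_{m-1}-\pi_mh_{m-3}.
$$
Let $\gamma\le1/16$. As long as the $\pi_m$ are at most $\gamma$, induction gives $h_m\ge(1-(1-2\gamma)^{-2}\pi_m)h_{m-1}$, as in the Lovász local lemma [7]. Therefore
$$
\mathbf P(\mathcal A_{t_L})\ge\mathbf E\Big(\mathbf 1_{\mathcal A_v}\mathbf 1_{\{\max_{l\le m<L}\pi_m\le\gamma\}}\exp\Big(-(1+C\gamma)\sum_{m=l}^{L-1}\pi_m\Big)\Big). \tag{11}
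$$

*Step 2: The $\pi_m$ are small.* Let $v'\le u/2$ and $T\ge t_{m+1}$, with $T/v'$ bounded. Put $\Lambda=(1+[B]_T)^{d+1}W_{v',T}(0)$. For $j\in S_{v'}$, let $Y_j$ be the probability given $\mathcal R$ that $j$ and the test particle have a contact in $J_m$ and form a thin pair. Then
$$
\pi_m\le\sum_jY_j+Y^*,\qquad 0\le Y^*\le1,\qquad \mathbf EY^*=O(u^{-9}).
$$
Given $(\mathcal F_{v'},B')$, the $Y_j$ are independent. By Lemma 8 and (8), their total conditional mean is $O(\delta)\,\mathbf E(\Lambda|\mathcal F_{v'},B')$.

If $m>l$, then $\xi_m$ acts on $J_m$ as a translation with density at most $C(\delta u)^{-Hd}$. So $Y_j\le C\delta^2$ by (8). For $m>l$ and $\mathcal A$ equal to $\Omega$ or $\mathcal A_{v'}$, inequality (2) now gives
$$
\mathbf E(\pi_m^4;\mathcal A)\le O(\delta^4)\,\mathbf E(1+\Lambda^4;\mathcal A)+O(u^{-9}). \tag{12}
$$
Here we used that $\mathcal A_{v'}$, for $v'\le v$, depends only on $(\mathcal F_{v'},B')$ and the test clocks. We apply (12) with $\mathcal A=\mathcal A_{v'}$ only for such $v'$.

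*Step 3: Proof of (i).* The system is stationary and independent of $B$. Integrating over the starting point of the partner gives
$$
\mathbf E\pi_m\le C\rho(u)V(\delta u)+O(u^{-9})\le C\delta_mz_m+O(t_m^{-9}). \tag{13}
$$
Next apply (12) with $v'=u/2$, $T=2u$ and $\mathcal A=\Omega$. It gives $\mathbf E\pi_m^4\le C\delta_m^4$ for $m>l$. Moreover
$$
\sum_m\delta_m^4\le C\int_e^\infty(\log t)^{-3/2}\,\frac{dt}t<\infty .
$$
Using (13) for $m=l$, we can thus fix $l$ so that $\sup_{m\ge l}\pi_m\le1/16$ with probability at least $3/4$. Also $\mathbf P(\mathcal A_v|\mathcal R)>0$ almost surely, so it exceeds a positive constant with probability at least $3/4$.

Suppose that $z_m\to0$. By (13) and Markov's inequality, with probability at least $3/4$,
$$
\sum_{m=l}^{L-1}\pi_m\le4\sum_{m=l}^{L-1}\mathbf E\pi_m=o(\log t_L).
$$
Then (11) gives $\rho(t_L)\ge t_L^{-o(1)}$, which contradicts Theorem 5.

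*Step 4: Proof of (ii).* Let $t_L\le Kv$ and $z_l\ge\varepsilon$, so that $\rho(v)\ge c\varepsilon/V(v)$. In Step 2 take $v'=v/2$ and $T=Kv$.

On $\mathcal A_{v'}$, adding the test particle to the system just adds one element to $S_{v'}$. By the Mecke formula and Proposition 7(iii),
$$
\mathbf E(1+\Lambda^4;\mathcal A_{v'})\le C/V(v).
$$
As $\mathcal A_v\subset\mathcal A_{v'}$, we get from (12) that $\mathbf E(\pi_m^4|\mathcal A_v)=O(\delta_m^4/\varepsilon)$ for $l<m<L$. The first moment bound of Step 2 gives in the same way $\mathbf E(\pi_l|\mathcal A_v)=O(\delta_l/\varepsilon)$. So, for every $\gamma>0$,
$$
\mathbf P\Big(\max_{l\le m<L}\pi_m>\gamma\,\Big|\,\mathcal A_v\Big)\to0. \tag{14}
$$

Let $l<m<L$. By conditional independence, $\mathbf E(\pi_m;\mathcal A_v)=\mathbf P(E_m\cap\mathcal A_v)$. Let $\tilde S_w$ be the set of survivors at time $w$ when the test particle is added as a real particle. By the Mecke formula, the probability that $\mathcal A_v$ holds and that the test particle has a contact with $\tilde S_w$ in $J_m$ is at most $\mathcal E(J_m;v,w)/\lambda$.

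By Lemma 1, $S_w\setminus\tilde S_w$ has at most one element. This element and $\mathcal A_v$ depend neither on $\xi_m$ nor on the test clocks in $J_m$. Integrating over $\xi_m$ as in Step 2, we see that it contributes at most $C\delta^2\mathbf P(\mathcal A_v)+O(u^{-9})$.

Lemma 15, (9) and the Cauchy–Schwarz inequality now give
$$
\lambda\,\mathbf E(\pi_m;\mathcal A_v)\le\kappa_u|J_m|\Big(\rho(v)\rho(w)+C\,\frac{(v/u)^\eta\sigma_m}{V(v)V}\Big)+o(\delta/V),
$$
with $C$ independent of $K$. Dividing by $\rho(v)$,
$$
\mathbf E(\pi_m|\mathcal A_v)\le\delta_m\Big(z_m+\frac C\varepsilon\Big(\frac{t_l}{t_m}\Big)^\eta\sigma_m+o(1)\Big). \tag{15}
$$
Finally, (11), (14) and Jensen's inequality under $\mathbf P(\cdot|\mathcal A_v)$ yield
$$
\frac{\rho(t_L)}{\rho(t_l)}\ge\exp\Big(-(1+C\gamma)\sum_{m=l}^{L-1}\mathbf E(\pi_m|\mathcal A_v)\Big)-o(1).
$$
By (15), the sum is bounded for fixed $K$ and $\varepsilon$. We take logarithms and let $\gamma\to0$ to obtain (6). ∎

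## Appendix: Proofs of the Gaussian lemmas

*Proof of Lemma 2.* We treat one coordinate and use the two classical representations of fBm [15, Chapter 5]. The first is
$$
B_t=c_H\int_{-\infty}^t\big((t-x)^{H-1/2}-(-x)_+^{H-1/2}\big)\,dw_x ,
$$
where the Brownian motion $w$ generates a larger filtration than $B$. This gives the lower bound in (a); the upper bound is obvious. It also gives $\operatorname{sd}\mathbf E_v(B_{s+r}-B_s)\le Crh^{H-1}$, where $h=s-v$.

The covariance of $B_{s+r}-B_s$ and $B_s-B_v$ is $\frac12((h+r)^{2H}-h^{2H}-r^{2H})$. Hence the covariance of $B_{s+r}-B_s$ and $B_s-\mathbf E_vB_s$ is $O(rh^{2H-1}+r^{2H})$. The latter variable has standard deviation at least $ch^H$, and (c) follows.

The second representation is $B_t=\int_0^tK_H(t,x)\,d\tilde w_x$, where the Brownian motion $\tilde w$ generates the same filtration as $B$. Its explicit kernel satisfies $|K_H(1,x)|\le Cx^{-|H-1/2|}$ for $x\le1/2$. By scaling,
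$$
\operatorname{sd}\mathbf E_vB_s\le Cs^H(v/s)^{4\theta},\qquad v\le s. \tag{16}
$$
For $T=1$, the increments of $\mathbf E_vB$ therefore have standard deviation at most
$$
\min(|s-s'|^H,Cv^{4\theta})\le C|s-s'|^{3H/4}v^\theta .
$$
Kolmogorov's criterion and scaling give (b).

By (16), the correlation of $B_r$ and $B_{r'}$ is at most $C(r/r')^{4\theta}$ for $r\le r'$. So the covariance operator of $r^{-H}B_r$ on $L^2(dr/r)$ is bounded. Projection can only decrease this operator, and (d) is the Gaussian concentration inequality. ∎

*Proof of Lemma 3.* For $\phi\in C_c^\infty(0,\infty)$ let $\|\phi\|_{\mathcal H}^2=\int|\hat\phi(x)|^2|x|^{2H+1}dx$. Let $\mu$ be a finitely supported signed measure. The spectral representation of fBm and the Cauchy–Schwarz inequality give
$$
\mu(\phi)^2\le C_4\|\phi\|_{\mathcal H}^2\operatorname{Var}\mu(B).
$$
Suppose that the Gram matrix of $(\phi_m)$ in $\mathcal H$ has norm at most $1/C_4$. Taking $\phi=\sum\mu(\phi_m)\phi_m$, we get $\sum\mu(\phi_m)^2\le\operatorname{Var}\mu(B)$. Thus $\operatorname{Cov}B-\sum\phi_m\otimes\phi_m$ is a covariance, which yields the decomposition.

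It remains to bound the Gram matrices, after which we take the constants $c_K$ and $c$ small. Case (a) follows by scaling.

In case (b), take rescaled copies of one smooth function, which all have the same norm. Let $|m-m'|\ge2$ and let $h$ be the distance between $J_m$ and $J_{m'}$. Then $h\ge\frac12\max(|J_m|,|J_{m'}|)$, and the supports are at distance at least $h/2$. For disjoint supports, the inner product is a constant times $\iint\phi_m(s)\phi_{m'}(s')|s-s'|^{-2H-2}ds\,ds'$. Its modulus is at most $C|J_m|^{H+1}|J_{m'}|h^{-H-2}$. The sum over $m'$ is bounded uniformly in $m$, and Schur's test applies. ∎

*Proof of Lemma 4.* For $Hd>1$ the claim follows from (4). Let $Hd=1$. We may take $J=[0,T]$ with $T$ large. Put $\ell=\sqrt T$ and $\zeta_r=r^{-H}\mathbf E_s(D_{s+r}-D_s)$. Call a time $s$ *typical* if
$$
\int_1^\ell|\zeta_r|^2\,\frac{dr}r\le M\log\ell .
$$
By Lemma 2(d), for large $M$ a given time is atypical with probability at most $2\ell^{-cM}$. We fix $M$ so that the atypical times in $[0,T]$ have measure at most $1$, except with probability $O(T^{-q-1})$.

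If $s$ is typical and $|y+D_s|\le a$, then Lemma 2(a) and Jensen's inequality give
$$
\mathbf E_s\int_1^\ell\mathbf 1_{\{|y+D_{s+r}|\le a\}}dr\ge c\int_1^\ell e^{-C|\zeta_r|^2}\frac{dr}r\ge c_M\log\ell .
$$
Let $\Sigma'$ be the sausage in which only typical times are counted, and let $I=[t,t+\ell]$. Given the path, the first typical contact of $y+D$ in $I$ has an adapted density. So the last inequality applies at that contact, and
$$
c_M\log\ell\cdot\mathbf P(y+D\text{ has a typical contact in }I\,|\,\mathcal F_t)\le\mathbf E_t\int_t^{t+2\ell}\mathbf 1_{\{|y+D_s|\le a\}}ds .
$$
Integration over $y$ gives $\mathbf E_t\Sigma'(I)\le C_M\ell/\log\ell$.

Cover $[0,T]$ by $\lceil T/\ell\rceil$ consecutive intervals $I$. Since $\Sigma'(I)\le\beta\omega\ell$, the Azuma–Hoeffding inequality gives $\sum_I\Sigma'(I)\le C_MT/\log T$, except with probability $\exp(-c\sqrt T/\log^2T)$. By subadditivity, $\Sigma(J)$ is at most this sum plus $\beta\omega$ times the measure of the atypical times. Together with (4), this proves the lemma. ∎
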